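# Near-BPS bubbles with thick walls and the lifetime of uplifted vacua

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the decay exponent of nearly supersymmetric vacua of $N=1$ supergravity without the thin-wall approximation, for any number of heavy moduli and for field excursions of any size. Near a nondegenerate BPS wall we construct the bounce and determine every term of its action that does not vanish in the BPS limit. The leading term is universal, the next is an integral over a flat wall, and the constant is the sphere free energy of the AdS vacuum. We also derive an exact upper bound on the exponent, and a lower bound that holds for every $O(4)$ bounce. Both bounds are fixed at leading order by the Hubble constant and the gravitino mass. The lower bound limits the effect of sinks on the probabilities in the landscape.

## 1 Introduction

Supersymmetric vacua do not decay, and the BPS walls between them can be viewed as bubbles of infinite radius [1, 2]. An uplifting [3, 4] makes these bubbles finite. Ceresole, Dall'Agata, Giryavets, Kallosh and Linde [1] estimated the resulting decay rate $e^{-B}$ in the thin-wall approximation [5, 6]. For an uplifted Minkowski vacuum they found $B={\bf S}/2$, where ${\bf S}$ is the dS entropy. For an uplifted AdS vacuum they found $B=O(m^{-2})$, where $m$ is the gravitino mass. They asked for a calculation beyond thin walls.

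Dine, Festuccia and Morisse [7] obtained $B=2\pi^2/({\rm Re}\,m)^2$ for thin walls, and expected a non-universal coefficient for Planckian field excursions. They also stressed that all three terms in $B=\alpha/m^2+\beta/m+C$ must be known before a prefactor has any meaning. The threshold of instability was studied in [8]. Masoumi, Paban and Weinberg [9] defined and bounded the tension of walls across which the bubble radius changes substantially. Espinosa introduced a positive action for tunneling with gravity [10] and used it to approximate near-critical decays [11]. A recent threshold expansion for thin walls between AdS vacua is given in [12]. To our knowledge, the subleading terms have not been determined for general thick walls, and the leading term has not been shown to bound all competing bounces.

This paper addresses both questions. In Section 2 we put the action of [10] into a BPS form. In Section 3 we derive an exact upper bound on $B$, and prove that every $O(4)$ bounce obeys

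$$B\ge \frac{4\pi^2}{u(u+m)}-O\Big(\frac{\ln (1/u)}{u}\Big),\qquad u^2=H^2+m^2 .$$

Section 4 contains our main result. A potential close to a BPS one acquires an exact flat wall when it is lowered by a suitable constant $3u^2$. If $u^2=H^2+s^2$, the action of the corresponding bounce is

$$B=\frac{4\pi^2}{u(u+s)}-\frac{4\pi^2\ell}{u}+\frac{12\pi^2}{|V_1|}+o(1).$$

Here $\ell$ is an explicit integral over the flat wall and $V_1$ is the energy of the AdS vacuum. In Section 5 we apply this to uplifted Minkowski and AdS vacua, and in Section 6 to sinks. As in [1], we work with classical $O(4)$-symmetric configurations at fixed fluxes.

## 2 Tunneling in $N=1$ supergravity

### 2.1 Preliminaries

We set $8\pi G_N=1$ and use real moduli $\phi$ with kinetic term $\frac12|\partial\phi|^2$. Norms and derivatives refer to the moduli space metric. With $Z=|{\cal Z}|=e^{K/2}|W|$, the F-term potential and the BPS equations for a wall with warp factor $a(r)$ are

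$$V_Z=2|\nabla Z|^2-3Z^2,\qquad \dot\phi=2\nabla Z,\qquad \dot a=-Za. \tag{2.1}$$

The full potential $V$ has a false vacuum $\phi_0$ with $V_0=3H^2\ge0$ and entropy ${\bf S}=8\pi^2/H^2$.

For a bounce, $ds^2=dr^2+\rho^2d\Omega_3^2$, and we let $r$ increase towards the center of the bubble. With $h=\dot\rho/\rho$,

$$\ddot\phi+3h\dot\phi=\nabla V,\qquad \dot h=-\tfrac12\dot\phi^2-\rho^{-2},\qquad 3v\equiv3(\rho^{-2}-h^2)=V-\tfrac12\dot\phi^2. \tag{2.2}$$

In particular $\dot v=h\dot\phi^2$. The quantity $3v$ is the tunneling potential of [10].

### 2.2 The tunneling action

A *path* is an absolutely continuous curve $(\phi(r),v(r))$, $r\in\mathbb R$. It starts at $(\phi_0,H^2)$ and ends at a point with $V\le3v$ outside the steepest-descent basin of $\phi_0$. Its action is $B_{\rm path}=2\pi^2\int L\,dr$, where

$$L=\sup_h\,[\rho^3A+G\dot v],\qquad A=\tfrac12\dot\phi^2+(V-3v)_+,\qquad G=\rho^4\frac{2+y}{(1+y)^2}. \tag{2.3}$$

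Here $\rho=(v+h^2)^{-1/2}$ and $y=-\rho h$. The variable $h$ is unrestricted if $v>0$, and $h<-Y$ if $v=-Y^2\le0$. We define $B$ as the infimum of $B_{\rm path}$.

The $h$-derivative of the bracket is $3\rho^5(\dot v-hA)$. So the supremum is at $h=\dot v/A$ whenever this value is allowed, and then

$$L=\frac{\rho^3A}{(1+y)^2}=\frac{(D+\dot v)^2}{v^2D},\qquad D^2=\dot v^2+vA^2. \tag{2.4}$$

In the optimal parametrization, $\frac12\dot\phi^2=V-3v$, this is the action density of [10].

Three properties follow from the ends of the range of $h$.

- The limit $h\to-\infty$ gives $L\ge0$.
- For $v>0$, the limit $h\to+\infty$ gives $L\ge4\dot v/v^2$. A path that reaches a level $\bar v>H^2$ therefore has

$$B_{\rm path}\ge{\bf S}-8\pi^2/\bar v. \tag{2.5}$$

- Once $v\le0$ it cannot become positive at finite cost, and the limit $h\to-Y$ shows that finite action requires $\dot Y\ge A/2$.

The last property and (2.1) give

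$$\frac{d}{dr}(Y-Z)\ge\tfrac32(Y^2-Z^2)+\tfrac12(V-V_Z)+\tfrac14|\dot\phi-2\nabla Z|^2, \tag{2.6}$$

where the last term is omitted at zeros of $Z$. Suppose that $V\ge V_Z-\delta$ with $\delta\ge0$. If $Y-Z$ ever exceeds $\sqrt\delta$, it never decreases again. Then $V-3v$ stays bounded away from zero, and the path cannot end. Hence

$$Y\le Z+\sqrt\delta. \tag{2.7}$$

For $\delta=0$ this is the stability argument of [13, 11].

### 2.3 BPS form of the action

Define

$$F=-2\rho^2\Big(y+\frac1{1+y}\Big)=-\frac{2(1-y^3)}{v},\qquad\text{so that}\qquad dF=G\,dv+6\rho^2h\,d\rho. \tag{2.8}$$

Given a path, choose *any* function $\rho(r)$ with $v\rho^2\le1$, and put $g=\dot\rho/\rho$. Insert an allowed continuous branch $h=\pm\sqrt{\rho^{-2}-v}$ into (2.3). Dropping the square $3\rho^3(h-g)^2$, we find

$$L\ge\dot F+\rho^3\big(\tfrac12\dot\phi^2+V-3g^2\big)-3\rho. \tag{2.9}$$

The right side is the Euclidean Lagrangian plus a total derivative, and equality holds on solutions of (2.2).

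It follows that every bounce gives a path with the usual action. For $H=0$ the term $-F\to3\rho^2$ at infinity is the flat-space subtraction. For $H>0$ we first raise $v$ at fixed $\phi_0$ to its value $v_i$ at the false-vacuum pole, at cost ${\bf S}-8\pi^2/v_i$. We then move $\phi$ slowly to its polar value, at arbitrarily small cost. Since $F=-4/v_i$ at this pole and $F=0$ at the center, the total is $S_E+{\bf S}$. Thus **a lower bound on $B$ applies to every $O(4)$ bounce.**

Now let $w$ be a local solution of

$$V=2|\nabla w|^2-3w^2+3u^2 \tag{2.10}$$

with constant $u$, and write $\Delta=\dot\phi-2\nabla w$ and $z=w+g$. Completing squares in (2.9) gives

$$\boxed{\,L\ge\frac{d}{dr}\big(F+2\rho^3w\big)+\rho^3\big(\tfrac12\Delta^2-3z^2\big)+3\rho\,(u^2\rho^2-1).\,} \tag{2.11}$$

Because $\rho$ is at our disposal, we can remove the negative square by choosing $z=0$.

We will also compare $w$ with $Z$. If $V\ge V_Z$, then along a flow line $\dot\phi=2\nabla w$ the inequality $\dot Z\le\frac14\dot\phi^2+\frac12(V+3Z^2)$ gives

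$$\frac{d}{dr}(Z-w)\le\tfrac32\,(Z^2-w^2+u^2). \tag{2.12}$$

## 3 Bounds on the decay rate

### 3.1 An exact upper bound

Take a curve leaving $\phi_0$, and a function $w$ on it that increases from $s$ to $w_1>|s|$. Let $u^2=H^2+s^2$ and $s>-u$. Suppose that

$$V\le2w'^2-3w^2+3u^2,$$

where the derivative $w'$ with respect to arc length is positive in the interior and vanishes at the end.

Set $v=u^2-w^2$ and $|\dot\phi|=2w'$. This is a path, and $A\le2\dot w$ on it. Since $L$ increases with $A$, we may replace $A$ by $2\dot w$. Then $h=-w$ and $\rho=1/u$, so (2.4) gives $L\le2\dot w/[u(u+w)^2]$. Integrating,

$$\boxed{\,B\le\frac{4\pi^2}{u}\Big(\frac1{u+s}-\frac1{u+w_1}\Big).\,} \tag{3.1}$$

For example, let $V=V_Z+U$ and $m=Z(\phi_0)$. Suppose the gradient flow of $Z$ from $\phi_0$ ends at a supersymmetric vacuum, and $U\le U(\phi_0)$ along it. We can take $w=Z$ and $s=m$, because $3u^2=V_0+3m^2\ge U(\phi_0)$. Then

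$$B<\min({\bf S}/2,\ 2\pi^2/m^2),$$

with no small parameter. This covers the KL model [4] with real parameters whenever ${\cal Z}$ keeps its sign between the two vacua, since there the uplifting decreases along the wall.

### 3.2 Leaving the false vacuum

From now on $u\to0$ and all moduli are heavy. By this we mean that in a fixed ball around $\phi_0$ the Hessian of $V$ is uniformly positive, and the derivatives of $V$ and of the metric are uniformly bounded. The symbol $\tilde O$ denotes a bound up to powers of $\ln(1/u)$.

Fix $s$, with $u^2=H^2+s^2$. The characteristics of (2.10) are the flat wall equations

$$\dot\phi=P,\qquad \dot P=\nabla V+3wP,\qquad \dot w=\tfrac12P^2. \tag{3.2}$$

They conserve $\frac12P^2-3w^2-V$. On a level set of this quantity they rescale the one-form $dw-\frac12P\cdot d\phi$ by $e^{3\int w\,dr}$.

Near a minimum with masses $M_i$ the fields behave as $e^{\lambda r}$, where $\lambda(\lambda-3w)=M_i^2$ has one root of each sign. The orbits leaving $(\phi_0,0,s)$ therefore form a smooth graph over a neighborhood of $\phi_0$. Its tangent vectors shrink faster than $e^{3sr}$ as $r\to-\infty$, so the one-form vanishes on it and $P=2\nabla w$. We obtain a solution $w_-$ of (2.10) with a nondegenerate minimum $w_-(\phi_0)=s$.

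Choose fixed small constants $c$ and $\eta\le c/12$ such that $\nabla^2w_-\ge2c$ on $\Omega=\{w_-\le\eta\}$. For a given path, let $r_1$ be its first arrival at $\Sigma=\partial\Omega$, and set

$$r_0=r_1-T,\qquad T=\frac6c\ln\frac1u .$$

We take $\rho=R$ for $r\le r_0$ and $\dot\rho=-w_-\rho$ on $[r_0,r_1]$. Then $Ru^{1/2}\le\rho\le2R$. We parametrize $R$ by $\sigma=-h(-\infty)$, so that $R^{-2}=H^2+\sigma^2$.

To choose $\sigma$ we fix a target value $\hat\sigma$, positive if $H=0$. There are two cases.

1. If $\hat\sigma>0$ and $R(\hat\sigma)$ satisfies $v\rho^2\le1$ up to $r_1$, we take $\sigma=\hat\sigma$ and $h\le0$ throughout. This is always so for $H=0$.
2. Otherwise we take the largest admissible $R$. Then $h$ vanishes at some $r\in[-\infty,r_1]$. We use $h\ge0$ before that point and $h\le0$ after it. In this case $\sigma\le-\max(\hat\sigma,0)$.

On $r\le r_0$ we use only $L\ge G\dot v=\dot F$. On $[r_0,r_1]$ we use (2.11) with $z=0$. The boundary term at $r_0$ contains $X=\rho^3(w_--s)$. Since $|\nabla w_-|^2\ge4c(w_--s)$, we have $\dot X\ge cX-\frac14\rho^3\Delta^2$, and so

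$$2X(r_0)\le2u^6X(r_1)+\tfrac12\int_{r_0}^{r_1}e^{-c(r-r_0)}\rho^3\Delta^2dr.$$

With $\omega=1-e^{-c(r-r_0)}$ and $R=O(1/u)$, the result is

$$\int_{-\infty}^{r_1}L\,dr\ge\Phi_0(\sigma)+\big[F+2\rho^3\eta\big]_{r_1}+\int_{r_0}^{r_1}\Big[\tfrac12\omega\rho^3\Delta^2+3\rho(u^2\rho^2-1)\Big]dr-O(u^3). \tag{3.3}$$

Here

$$\Phi_0(\sigma)=2R^2\Big(\sigma R+\frac1{1+\sigma R}\Big)-2sR^3 .$$

Direct computation gives

$$\Phi_0'=6R^5\sigma(s-\sigma),\qquad \Phi_0(s)=\frac{2}{u(u+s)}. \tag{3.4}$$

For $H>0$ and $\sigma>0$ we also have $\Phi_0(-\sigma)-\Phi_0(\sigma)=4(\sigma R)^3/H^2>0$.

### 3.3 A universal lower bound

Assume only that the moduli are heavy at $\phi_0$ and that $V\ge V_Z$ everywhere. The moduli space may be noncompact and may contain any number of vacua.

Take $s=\hat\sigma=m=Z(\phi_0)$. Then $R\le1/u$, and (3.4) gives $\Phi_0(\sigma)\ge\Phi_0(m)$ in both cases above.

Integrate (2.12) over a time $T$ along the flow line of $w_-$ that ends at a point of $\Sigma$. This line starts within $O(u^6)$ of $\phi_0$, and $\int(Z+w_-)dr=O(1)$ on it. Hence $Z\le\eta+O(u^2T)$ on $\Sigma$. By (2.7),

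$$v(r_1)\ge-\big[\eta+O(u^2T)\big]^2 .$$

At fixed $\rho$ the function $F$ increases with $v$. For $v=-Y^2$ it obeys $F\ge-2\rho^3Y-3\rho/Y$, because $(1+x^2)^{3/2}\le1+\frac32x+x^3$. The boundary term in (3.3) is therefore at least $-O(T/u)$. The integral is at least $-6RT$, and $L\ge0$ after $r_1$. We conclude that

$$\boxed{\,B\ge\frac{4\pi^2}{u(u+m)}-\frac{C}{u}\ln\frac1u,\qquad u^2=H^2+m^2.\,} \tag{3.5}$$

The constant $C$ depends only on the bounds in the fixed ball around $\phi_0$. The example of Section 3.1 shows that the leading term is optimal.

## 4 Near-BPS bubbles with thick walls

### 4.1 The critical wall

Consider a supersymmetric Minkowski vacuum joined by a BPS wall to a supersymmetric AdS vacuum, both with positive masses squared. Let $V=V_Z+\delta V$ depend smoothly on parameters of size $\epsilon$, with $\delta V=0$ at $\epsilon=0$. We denote the two minima of $V$ by $\phi_0$ and $\phi_1$, and write $V_1=V(\phi_1)$.

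The orbits of (3.2) that converge to $(\phi_1,0,w_1)$, where $3w_1^2=3u^2-V_1$, define a second solution $w_+$ of (2.10). The argument is that of Section 3.2: the one-form grows while tangent vectors shrink. The function $w_+$ has a nondegenerate maximum at $\phi_1$.

At $\epsilon=u=0$, integrating (2.12) gives $w_+\le Z\le w_-$ wherever these functions are defined, with equality on the BPS wall. Along the wall the matrix $Q=\nabla^2(Z-w_+)\ge0$ obeys

$$\dot Q=2Q^2-2\{Q,\nabla^2Z\}+3ZQ .$$

It cannot blow up as $r$ decreases. So $w_+$ extends smoothly along the wall past $\Sigma$, and the same holds for small $\epsilon$ and $s$.

We call the wall *nondegenerate* if the minimum of $w_--w_+$ on $\Sigma$ has a positive definite Hessian. For one complex modulus this is automatic. Indeed $\partial\bar\partial\ln Z^2>0$, so $Z$ has no maximum and $Q\ne0$ at $\phi_1$. The equation for $Q$ preserves its rank, and $Q\dot\phi=0$. Thus $Q$ is positive in the one transverse direction.

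The first variation of (2.10) is $\frac{d}{dr}(2a^3\delta w)=a^3\delta(V-3u^2)$. Normalizing $a(-\infty)=1$, we find at $\Sigma$

$$a^3\,\delta(w_--w_+)=s-k,\qquad k=-\frac12\int_{-\infty}^\infty a^3\,[\delta V-\delta V(\phi_0)]\,dr. \tag{4.1}$$

For a nondegenerate wall, the implicit function theorem gives a unique small $s$ for which $\min_\Sigma(w_--w_+)=0$. It depends smoothly on the parameters, and

$$s=k+O(\epsilon^2). \tag{4.2}$$

At the minimum, the values and tangential gradients of $w_\pm$ agree. By (2.10) so do the normal gradients. Thus $V-3u^2$ has an exact flat wall $\gamma(r)$, with $\dot\gamma=2\nabla w$ and $\dot a=-wa$. We call it the *critical wall*. On $\Sigma$, the difference $w_--w_+$ is at least a constant times $\xi^2$, where $\xi$ is the distance to $\gamma$.

Define on the critical wall

$$J_n=n\int_{-\infty}^\infty(w-s)\,a^n\,dr,\qquad \ell=\frac1s\Big(1-\sqrt{J_1^3/J_3}\Big). \tag{4.3}$$

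The length $\ell$ is independent of the normalization of $a$. At $s=0$ it reduces to $\frac32\int(a-a^3)dr$ with $a(-\infty)=1$.

To specify the decay channel, fix a compact neighborhood ${\cal K}$ of the BPS wall and its end points with two properties:

- The AdS vacuum is the unique lowest point of $V_Z$ in ${\cal K}$.
- The wall is the only gradient flow of $Z$ that starts at the Minkowski vacuum and stays in ${\cal K}$.

Any sufficiently thin neighborhood of a nondegenerate wall qualifies. We take $\eta$ small enough that $\Omega\subset{\cal K}$.

**Main result.** *Suppose the wall is nondegenerate. Let $\epsilon\to0$ with $V_0\ge0$, $u>0$, and $s\ge-\theta u$ for a fixed $\theta<1$. Then there is a smooth $O(4)$ bounce in ${\cal K}$ with action*

$$\boxed{\,B_\gamma=\frac{4\pi^2}{u(u+s)}-\frac{4\pi^2\ell}{u}+\frac{12\pi^2}{|V_1|}+o(1).\,} \tag{4.4}$$

*Every path in ${\cal K}$, and hence every other $O(4)$ bounce in ${\cal K}$, has action at least $B_\gamma-o(1)$.*

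The rest of this section is the proof.

### 4.2 The reduced action

Position the critical wall so that $\gamma(r_1)\in\Sigma$, and put

$$\Gamma_n(r)=a(r)^{-n}\int_r^\infty a^n\,dr',\qquad I_n=\Gamma_n(r_0).$$

Then $\Gamma_n=O(T)$ on $[r_0,r_1]$ and $\Gamma_n=O(1)$ after $r_1$. At large $r$, $\Gamma_n\to1/(nw_1)$. Define

$$\Phi(\sigma)=\Phi_0(\sigma)+3u^2R^3I_3-3RI_1,$$

$$\Phi'=6R^5\sigma\Big[s-\sigma-\tfrac32u^2I_3+\tfrac12I_1R^{-2}\Big]. \tag{4.5}$$

For $|\sigma|\le4u$ the bracket has slope $-1+\tilde O(u)$. Its only zero is

$$\sigma_*=s-\tfrac12u^2(3I_3-I_1)+\tilde O(u^3).$$

Integrating $\Phi'$ from $s$ to $\sigma_*$ gives

$$\Phi(\sigma_*)=\frac{2}{u(u+s)}-\frac3u(I_1-I_3)+\frac{3s}{4u}(3I_3-I_1)^2+\tilde O(u).$$

Now normalize $a$ by $ae^{s(r-r_0)}\to1$ at $r\to-\infty$. An integration by parts gives $J_n=1-ns[I_n+O(u^5)]$. Expanding (4.3),

$$\ell=\tfrac32(I_1-I_3)-\tfrac38s\,(3I_3-I_1)^2+\tilde O(u^2).$$

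Therefore

$$\Phi(\sigma_*)=\frac{2}{u(u+s)}-\frac{2\ell}{u}+\tilde O(u). \tag{4.6}$$

We need two more formulas. Write $w=w_-$ before $r_1$ and $w=w_+$ after it, and let $\dot\rho/\rho=z-w(\phi)$ with $\rho(r_0)=R$. Let $r_*$ be the point where $\rho$ has fallen to a large fixed value $\rho_*$. Differentiating $\rho^n\Gamma_n$ gives

$$\int_{r_0}^{r_*}\rho^n dr=R^nI_n-\rho_*^n\Gamma_n(r_*)+n\int_{r_0}^{r_*}\rho^n\Gamma_n\,[w(\gamma)-w(\phi)+z]\,dr. \tag{4.7}$$

If $\phi(r_*)-\phi_1\to0$ and $Y(r_*)-w_1\to0$, the terms at $r_*$ from (2.11) and (4.7) add up to

$$\frac{2}{w_1^2}\Big[1-(1+w_1^2\rho_*^2)^{3/2}\Big]+2\rho_*^3w_1+\frac{3\rho_*}{w_1}+o(1)=\frac2{w_1^2}+O(\rho_*^{-1})+o(1). \tag{4.8}$$

We send $\epsilon\to0$ first and $\rho_*\to\infty$ afterwards.

### 4.3 The lower bound

Take a sequence of models with $\epsilon\to0$, and a path in ${\cal K}$ for each. By (3.1) applied to the critical wall, it suffices to consider paths with

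$$B_{\rm path}\le\frac{4\pi^2}{u(u+s)} .$$

For $H>0$ the right side equals ${\bf S}-4\pi^2/[u(u-s)]$, so (2.5) gives $v\le4u^2$. For $H=0$ we have $v\le0$.

We apply Section 3.2 with $\hat\sigma=\sigma_*$. The bound on $v$ gives $R\ge1/(4u)$, and the condition $s\ge-\theta u$ gives $R=O(1/u)$. Moreover,

$$\Phi(\sigma)\ge\Phi(\sigma_*) .$$

Indeed, if $\sigma_*\le0$, it minimizes $\Phi$ on $\sigma\le0$. If $\sigma_*>0$, either $\sigma=\sigma_*$, or $\sigma\le-\sigma_*$ and $\Phi(\sigma)\ge\Phi(-\sigma_*)\ge\Phi(\sigma_*)$.

*The path follows the wall.* Equation (3.3) now implies $[F+2\rho^3\eta]_{r_1}\le\tilde O(1/u)$. We have $F\ge-2\rho^3|h|-2\rho^2$ and $\rho_1\equiv\rho(r_1)\ge u^{-1/2}/4$. Hence $v(r_1)<0$ and $Y(r_1)\ge\eta-o(1)$.

On the other hand, $Y\le Z+o(1)$ by (2.7), and $Z\le\eta+o(1)$ on $\Sigma$. So $Y-Z\to0$ at $r_1$, and $Z\ge\eta/2$ afterwards. Integrating (2.6) and using (2.7) again shows that, on every bounded interval after $r_1$,

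$$Y-Z\to0,\qquad \int|\dot\phi-2\nabla Z|^2dr\to0 .$$

A subsequence therefore converges to a gradient flow of $Z$ that stays in ${\cal K}$. At its starting point $w_--Z$ attains its minimum, zero, so the two gradients agree there. The flow thus comes from the Minkowski vacuum, and it must be the BPS wall.

After a bounded time the path is consequently within any given $\delta$ of $\phi_1$, with $Y\ge w_1-\delta$. Since $Y$ increases and the path ends with $V\le-3Y^2$, we always have $Y\le w_1+o(1)$. The remaining part of the path then obeys

$$\int\sqrt{(V-3v)_+/2}\;|d\phi|\le\int\tfrac12A\,dr\le\delta+o(1),$$

with $V-3v\ge V-V_1-O(\delta)$. So it stays within $O(\sqrt\delta)$ of $\phi_1$.

We may now continue $\rho$ past $r_1$ by $\dot\rho=-w_+\rho$. Since $r_*-r_1\to\infty$, the conditions for (4.8) hold.

*The estimate.* Add (2.11) on $[r_1,r_*]$ to (3.3), and use $L\ge0$ after $r_*$. With (4.7) and (4.8) we obtain

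$$\frac{B_{\rm path}}{2\pi^2}\ge\Phi(\sigma_*)+\frac2{w_1^2}+c_1\rho_1^3\xi^2+\frac12\int_{r_0}^{r_*}\omega\rho^3\Delta^2dr-C\int_{r_0}^{r_*}\rho\,(\Gamma_1+\Gamma_3)\,d\;dr-O(\rho_*^{-1})-o(1). \tag{4.9}$$

Here $c_1>0$, we set $\omega=1$ after $r_1$, and $d(r)$ is the distance between $\phi(r)$ and $\gamma(r)$, with $d(r_1)=\xi$. The $\xi^2$ term is the jump $2\rho_1^3(w_--w_+)$.

The flow of $w_-$ contracts backwards at rate $4c$. Thus for $r\le r_1$,

$$d(r)\le e^{-4c(r_1-r)}\xi+\int_r^{r_1}e^{-4c(r'-r)}|\Delta|\,dr'.$$

The flow of $w_+$ contracts forwards near $\phi_1$, which the path reaches in a bounded time. So the analogous forward estimate holds for $r\ge r_1$, with other constants.

Before $r_1$, the function $\rho$ grows backwards at a rate of at most $\eta$. After $r_1$ it decreases. Exchanging the order of integration, we find on each of the two intervals

$$\int\rho\,d\;dr\le C\Big(\rho_1\xi+\int\omega\rho|\Delta|\,dr\Big).$$

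Completing squares in $\xi$ and $\Delta$, the third, fourth and fifth terms of (4.9) add up to at least

$$-CT^2\Big(\frac1{\rho_1}+\int_{r_0}^{r_1}\frac{dr}{\rho}\Big)-C\int_{r_1}^{r_*}\frac{dr}{\rho}=-\tilde O(u^{1/2})-O(\rho_*^{-1}).$$

Together with (4.6) and $4\pi^2/w_1^2=12\pi^2/|V_1|+o(1)$, this proves the lower bound.

### 4.4 Construction of the bounce

We regard the first two equations of (2.2) as a smooth autonomous system in $(\phi,\dot\phi,h,\rho^{-2})$. The third equation is a conserved constraint. We use the following standard results [14], which hold uniformly in the parameters.

1. Through each point of a normally hyperbolic invariant manifold passes a strong unstable fiber, which depends smoothly on this base point. Orbits on it approach the base orbit exponentially in the past.
2. Take a disc of the same dimension as the fibers that crosses the stable manifold transversally at a base point. The flow carries it to a disc that approaches the fiber over the evolving base point exponentially in $C^1$. For a hyperbolic fixed point, the disc approaches the unstable manifold. This is the inclination lemma.

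In both applications below the disc consists of the solutions regular at a pole. It is transversal because, for positive masses squared, regular modes grow away from the pole while stable modes decay.

*The false-vacuum side.* The plane $\phi=\phi_0$, $\dot\phi=0$ is normally hyperbolic where $h$ and $\rho^{-2}$ are small. Consider the base point

$$h=-\varsigma,\qquad \rho^{-2}=H^2+\varsigma^2,\qquad \varsigma=s+O(u^2).$$

For $H>0$ the dS solution needs a time of at least order $1/u$ to reach it from the pole. The regular solutions therefore coincide with the fiber over it, up to errors exponentially small in $1/u$. For $H=0$ we use the fiber itself.

For each $x\in\Sigma$ near the wall we thus get a solution that reaches $x$ at $r_1$ and depends continuously on $(x,\varsigma)$. The fiber over $h=-s$, $\rho^{-2}=0$ is the graph $\dot\phi=2\nabla w_-$, $h=-w_-$. By smooth dependence on the base point, $\Delta$ and $z=w_-+h$ are $\tilde O(u^2)$ on $[r_0,r_1]$. At $r_1$,

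$$\Delta=O(u^2+|\varsigma-s|),\qquad z=-\frac{\partial w_-}{\partial s}(\varsigma-s)+O(u^2),$$

where $\partial w_-/\partial s>0$ by (4.1).

*The true-vacuum side.* On the constraint surface, AdS at $\rho=\infty$ is a hyperbolic fixed point. Use $\ln\rho$ as the flow parameter. The unstable manifold then consists of the flat walls that end at $\phi_1$.

By the inclination lemma there is a solution, regular at the center, that reaches $x$ at any prescribed large radius $\rho_1$. It depends continuously on $(x,\rho_1)$, follows the flow of $w_+$, and tends to pure AdS where $\rho$ is bounded. From (2.2) and (2.10),

$$\frac{d}{dr}(\rho^3z)=\tfrac12\rho^3\big(\rho^{-2}-3u^2+3z^2-\tfrac12\Delta^2\big),\qquad \frac{d}{dr}(\rho^3\Delta)=-2\nabla^2w\cdot\rho^3\Delta-6\rho^3z\nabla w. \tag{4.10}$$

Integrate these outwards from a large fixed radius. The Hessian of $w_+$ is negative except on a bounded interval, and $\int\rho\,dr=O(\rho)$. A continuity argument then gives

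$$|z|+|\Delta|\le C\rho^{-2}\qquad\text{for }\rho=O(1/u).$$

*Matching.* Take $\rho_1$ from the false-vacuum side. Continuity of $h$ and of the velocity tangent to $\Sigma$ gives equations of the form

$$\varsigma-s=O(u^2+\xi^2),\qquad \nabla_\Sigma(w_--w_+)(x)=O(u^2+|\varsigma-s|),$$

with continuous right sides. By nondegeneracy the map $x\mapsto\nabla_\Sigma(w_--w_+)$ is locally invertible. Brouwer's theorem therefore gives a solution with $\varsigma-s$ and $\xi$ both $O(u^2)$. The normal velocities then agree by the constraint, so we have a smooth bounce.

*Its action.* The region $r>r_*$ contributes $o(1)$, since it tends to pure AdS. So does the region $r<r_0$. There $\dot\phi$ is $O(u^6)$ at $r_0$ and decays exponentially, while the geometric factors in (2.4) grow only as powers.

On $[r_0,r_*]$, (2.11) is an equality. By the estimates above and the bound on $d$ in Section 4.3, each of the following is $O(\rho_*^{-1})+o(1)$:

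- the integral $\int\rho^3(\Delta^2+z^2)dr$;
- the jump at $\Sigma$;
- the contribution of the last term in (4.7).

With $\sigma=-h(r_0)$, we find

$$\frac{B_\gamma}{2\pi^2}=\Phi(\sigma)+\frac2{w_1^2}+O(\rho_*^{-1})+o(1).$$

Finally, integrate the first equation of (4.10) from $r_0$ to $r_*$:

$$R^3(s-\sigma)=-\tfrac12RI_1+\tfrac32u^2R^3I_3+O(\rho_*).$$

Comparison with (4.5) shows that $\sigma=\sigma_*+O(\rho_*u^3)$. Hence $\Phi(\sigma)=\Phi(\sigma_*)+o(1)$, and (4.4) follows from (4.6).

## 5 Decay of uplifted vacua

In this section $a(r)$ is the warp factor of the unperturbed BPS wall, with $a(-\infty)=1$, and $Z_1$ is the value of $Z$ at its AdS end. The uplifting $U$ is a small multiple of a fixed smooth function, and $U_0=U(\phi_0)>0$.

### 5.1 Decay of an uplifted Minkowski vacuum

For $\delta V=U$ we have $U_0=3H^2+O(H^4)$. Equations (4.1) and (4.2) give

$$s=-\tfrac12\int a^3(U-U_0)\,dr+O(H^4).$$

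Since $1/[u(u+s)]=H^{-2}(1-s/u)$, the main result becomes

$$\boxed{\,B_\gamma=\frac{\bf S}{2}-\frac{6\pi^2}{H}\int_{-\infty}^{\infty}\Big(a-a^3\frac{U}{U_0}\Big)dr+\frac{12\pi^2}{|V_1|}+o(1).\,} \tag{5.1}$$

Thus the half-entropy law of [1] holds for walls of any thickness. If $U\le U_0$ on the wall, the integral is at least $\int_0^1(1-a^2)\,da/Z\ge2/(3Z_1)$. The rate then exceeds $e^{-{\bf S}/2}$ by a factor exponentially large in $1/H$.

For a thin wall with $U=0$ inside, the integral equals $1/Z_1$, and (5.1) reproduces the expansion of Parke's formula [6]. A thick wall can give a much larger value. For example, take one real field with $Z=Z_1\sin^2(\phi/f)$ and constant $U$; the proof applies unchanged to such a real superpotential. With $b=f^2/8$ one finds $a=(1-Z/Z_1)^b$, and the integral is

$$\frac{b}{Z_1}\,[\psi(3b)-\psi(b)],$$

where $\psi$ is the digamma function. It tends to $2/(3Z_1)$ for small $f$ and grows like $f^2$ for large $f$.

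The constant in (5.1) is independent of both the wall and the uplifting. It equals $\pi L_{\rm AdS}^2/2G_N$, the free energy on $S^3$ of the field theory dual to the true vacuum. This fits Maldacena's picture of the bubble interior as a field theory living on the wall [15].

### 5.2 Decay of an uplifted AdS vacuum

Now deform ${\cal Z}$ by a term $\delta{\cal Z}$ of order $m=|\delta{\cal Z}(\phi_0)|$, and add an uplifting of order $m^2$. To first order $a^3\delta V=\frac{d}{dr}(2a^3\delta Z)$ on the wall, so

$$s=m\cos\vartheta+O(m^2).$$

Here $\vartheta$ is the phase of $\delta{\cal Z}(\phi_0)$ relative to that of ${\cal Z}$ as the wall leaves the Minkowski vacuum. For $H=0$ and $\cos\vartheta>0$,

$$B_\gamma=\frac{2\pi^2}{s^2}-\frac{4\pi^2\ell}{s}+\frac{12\pi^2}{|V_1|}+o(1). \tag{5.2}$$

The leading coefficient, $2\pi^2/\cos^2\vartheta$, is the thin-wall value of [7]. When all moduli are heavy it therefore remains valid for Planckian excursions. Equation (5.2) also determines the classical values of the other two coefficients discussed in [7]. One needs $s$ to third order and $\ell$ to first order in regular perturbation theory for a flat wall.

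Suppose the deformed theory still has an exact BPS wall on which ${\cal Z}$ does not vanish, as in the real KL model. Then $s=m$ for a constant uplifting, and the remainder $U-U_0$ shifts $s$ according to (4.1). Writing $u_m^2=H^2+m^2$, we obtain for any ratio $H/m$

$$B_\gamma=\frac{4\pi^2}{u_m(u_m+m)}-\frac{6\pi^2}{u_m}\int_{-\infty}^\infty\Big(a-a^3\frac{U}{U_0}\Big)dr+O(1). \tag{5.3}$$

For $H=0$ and a thin wall with $U=0$ inside, this is $(2\pi^2/m^2)(1-3m/Z_1)$. It agrees with the expansion of the estimate in [1].

## 6 Sinks in the landscape

In the two-level model of [1], the lower dS vacuum decays to a sink with exponent $C_0$. The comoving probability distribution is inverted if $C_0$ is smaller than the exponent for the decay of the upper vacuum to the lower one. The latter is less than the entropy $8\pi^2/H_*^2$ of the upper vacuum.

Suppose the lower vacuum satisfies the assumptions of Section 3.3, and that the sink is reached by an $O(4)$ bounce of the moduli. Neglecting prefactors, as in [1], the bound (3.5) shows that inversion requires

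$$H_*^2<2u_m(u_m+m)\,[1+o(1)].$$

For $H\ll m$ this says $H_*\lesssim2m$. Such sinks can therefore invert the distribution only relative to vacua whose Hubble constant is below about twice the gravitino mass. This holds however many AdS vacua the potential contains.

## 7 Discussion

The decay of a near-BPS vacuum is determined by a flat domain wall, up to terms that vanish with the supersymmetry breaking. The leading term coincides with the thin-wall results of [1, 7], and (3.5) shows that no $O(4)$ bounce has a smaller exponent at that order than the one set by $H$ and $m$. The thickness of the wall first appears in the length $\ell$.

Several limitations remain.

- We have assumed $O(4)$ symmetry and have not studied negative modes or loop corrections.
- The bound (3.5) and the expansion (4.4) require all scalars to be heavy. They do not cover a Polonyi field with mass of order $m$, for which faster decays are known [7].
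- The exact bound (3.1) concerns the infimum of the tunneling action. We have constructed a bounce that attains this infimum, up to $o(1)$, only for the near-BPS channels of Section 4.
- Transitions that change fluxes lie outside the effective theory used here, and may provide faster sinks.
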